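# A short proof of Tingley's extension theorem for atomic JBW\*-triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, direct proof that every surjective isometry between the unit spheres of two atomic JBW\*-triples extends to a real-linear isometry. Beyond classical facts on tripotents, it uses only the triangle inequality and a $2\times2$ determinant.

## 1. The theorem and its known proofs

Write $S(X)$ for the unit sphere of a Banach space $X$. An *atomic JBW\*-triple* is an $\ell_\infty$-sum of Cartan factors.

**Theorem** (Fernández-Polo and Peralta [4]). *Let $E$ and $B$ be atomic JBW\*-triples and let $f:S(E)\to S(B)$ be a surjective isometry. Then $f$ extends uniquely to a surjective real-linear isometry $T:E\to B$.*

Three routes to this theorem are known to me.

1. The original proof [4] uses the description of closed faces by compact tripotents of the bidual, Kadison transitivity for triples, ultraproducts and Mankiewicz's theorem. It then invokes the solution for weakly compact JB\*-triples [5, 12], which treats low ranks and the types of Cartan factors separately.
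2. Becerra-Guerrero, Cueto-Avellaneda, Fernández-Polo and Peralta [2] allow any JBW\*-triple as domain and any Banach space as target. Rank-two Cartan factors are an exception, settled separately by Kalenda and Peralta [8].
3. A preprint of OpenAI [10] from September 2026 solves Tingley's problem for all real Banach spaces. It realizes a maximal distortion in an ultrapower and builds an invariant convex set for a return map. It then applies Darbo's fixed-point theorem and excludes the resulting configuration by estimates in two parameter regimes.

**What is new.** The contribution is a simpler proof of the theorem at full strength. It does not reach the greater generality of [2, 8, 10]. It uses no biduals, ultrapowers, facial structure theorems or fixed-point theorems, and no division into cases by rank or type. It also uses no earlier extension theorem for isometries, not even those of Mazur–Ulam and Mankiewicz. There are three steps.

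1. A direct argument with points at distance $2$ shows that $f$ preserves minimal tripotents.
2. The triangle inequality shows that $f$ preserves diagonal expansions.
3. A polarization identity shows that $f$ preserves a norming family of linear coordinates. This exhibits $T$.

**Borrowed ideas.** Identity (1) below is [5, Proposition 2.2]. Lemma 2 can also be deduced from the distance formula [5, Proposition 3.3], and the use of distances between minimal tripotents comes from that paper; see also [11]. Both statements are proved here. Comparing a point with two opposite faces, and extending by means of norming functionals, are familiar devices in this subject; see [3, 9].

## 2. Classical background

Let $E$ be a JBW\*-triple. Its triple product is separately weak\* continuous [1]. A *tripotent* is an element $u$ with $\{u,u,u\}=u$. For $k=0,1,2$, the Peirce space $E_k(u)$ is the $k/2$-eigenspace of $x\mapsto\{u,u,x\}$. These spaces are weak\*-closed subtriples, and the Peirce projections $P_k(u)$ are contractive and weak\* continuous.

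Tripotents $u,v$ are *orthogonal* if $v\in E_0(u)$, and this relation is symmetric. We write $v\le u$ if $u-v$ is a tripotent orthogonal to $v$. In that case $E_0(u)\subseteq E_0(v)$. In particular, tripotents below orthogonal tripotents are orthogonal.

A tripotent $e\neq0$ is *minimal* if $E_2(e)=\mathbb Ce$. Let $M(E)$ be the set of minimal tripotents. For $e\in M(E)$ define $\varphi_e$ by $P_2(e)x=\varphi_e(x)e$. This is a weak\* continuous functional of norm one. It vanishes on $E_0(e)$, and $\varphi_{-e}=-\varphi_e$.

We quote four facts from the foundational papers of Friedman–Russo and Horn.

**(J1)** [6, Lemmas 1.3 and 1.6, Proposition 1]. Let $e\in M(E)$.

- (a) $\|\lambda e+z\|=\max\{|\lambda|,\|z\|\}$ for $\lambda\in\mathbb C$ and $z\in E_0(e)$.
- (b) If $\varphi_e(x)=\|x\|$, then $x\in\|x\|e+E_0(e)$.
- (c) $\varphi_e$ is the only norm-one functional on $E$ with value $1$ at $e$.

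**(J2)** [7, §3]. The weak\*-closed subtriple generated by an element $x$ is isometrically triple isomorphic to a commutative von Neumann algebra in which $x$ is positive. Every orthogonal family of tripotents is weak\* summable, and its sum is a tripotent.

**(J3)** [6, §2]. If $E$ is atomic, every tripotent $u$ is the sum of an orthogonal family of minimal tripotents $e\le u$.

**(J4)** [6, Proposition 5]. The subtriple generated by two minimal tripotents is isometrically triple isomorphic to $\mathbb C$, $\mathbb C\oplus_\infty\mathbb C$, $M_{1,2}(\mathbb C)$, the symmetric $2\times2$ matrices, or $M_2(\mathbb C)$. Thus the two tripotents may be regarded as rank-one matrices in $M_2(\mathbb C)$.

Fact (J4) is only a convenience, and the appendix shows how to do without it.

## 3. Preparations

From now on $E$ and $B$ are atomic. We may assume that they are nonzero. For $x\in S(E)$ and $e\in M(E)$ put
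$$A(x)=\{y\in S(E):\|x-y\|=2\},\qquad F_e=\{y\in S(E):\varphi_e(y)=1\}.$$
Then
$$A(-e)=F_e=\{e+z: z\in E_0(e),\ \|z\|\le1\}.\tag{1}$$
Indeed, if $y\in S(E)$ and $\|e+y\|=2$, a functional norming $e+y$ equals $1$ at both $e$ and $y$. By (J1c) it is $\varphi_e$. The inclusion $F_e\subseteq A(-e)$ is clear, and the second equality is (J1a,b).

Moreover,
$$e\text{ is the only point of }F_e\text{ within distance }1\text{ of every point of }F_e,\tag{2}$$
because for $z\ne0$ the distance from $e+z$ to $e-z/\|z\|$ is $1+\|z\|$.

A *frame* is a maximal orthogonal family $(e_i)$ of minimal tripotents. Every frame satisfies
$$\bigcap_iE_0(e_i)=\{0\}.\tag{3}$$
Otherwise this weak\*-closed subtriple would contain a nonzero tripotent, by (J2). A minimal tripotent below it would enlarge the frame.

Call $x$ *diagonal* if $x=\sum_i\lambda_ie_i$, where $(e_i)$ is a frame and the $\lambda_i$ are real and take finitely many values. Such sums converge weak\* by (J2).

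**Lemma 1.** *Let $x\in S(E)$.*

*(a) The element $x$ is a norm limit of diagonal elements of $S(E)$, and $\sup_{e\in M(E)}\operatorname{Re}\varphi_e(x)=1$.*

*(b) Either $x\in F_w$ for some $w\in M(E)$, or there is an orthogonal sequence $(w_n)$ in $M(E)$ with $\varphi_{w_n}(x)\to1$.*

*Proof.* Regard $x$ as a positive element of a commutative von Neumann algebra, as in (J2).

(a) Approximate $x$ by finite sums $\sum_k\lambda_ku_k$, where the $u_k$ are nonzero orthogonal projections, $\lambda_k>0$ and $\max_k\lambda_k=1$. Split each $u_k$ by (J3), and complete the resulting family to a frame using zero coefficients. Each approximant is then diagonal and lies in some $F_e$. This gives both assertions.

(b) If the spectral projection $u=\chi_{\{1\}}(x)$ is nonzero, take a minimal $w\le u$. Then $x-w=(x-u)+(u-w)\in E_0(w)$, so $x\in F_w$.

Otherwise, since $\|x\|=1$, infinitely many of the orthogonal projections
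$$u_n=\chi_{[1-\frac1n,\,1-\frac1{n+1})}(x)$$
are nonzero. For these $n$ take a minimal $w_n\le u_n$. Since $x-xu_n\in E_0(u_n)\subseteq E_0(w_n)$,
$$|\varphi_{w_n}(x)-1|=|\varphi_{w_n}(xu_n-u_n)|\le 1/n.$$
Renumbering gives the required sequence. ∎

**Lemma 2** (polarization). *Let $e,v\in M(E)$, $p=\|e+v\|^2$ and $q=\|e-v\|^2$. Then*
$$\operatorname{Re}\varphi_e(v)=\frac{(p-q)(p+q-2)}{2(p+q)}.$$

*Proof.* Put $a=\operatorname{Re}\varphi_e(v)$. By (J4), regard $e,v$ as $2\times2$ matrices of rank one and norm one, so that $\varphi_e(v)=\operatorname{tr}(e^*v)$. The determinant is a quadratic form vanishing at $e$ and $v$, so $\det(e+v)=-\det(e-v)$.

Hence the two matrices $(e\pm v)^*(e\pm v)$ have the same determinant. Their traces are $2\pm2a$, and their largest eigenvalues are $p$ and $q$. Therefore
$$p(2+2a-p)=q(2-2a-q).\tag{4}$$
Since $p+q>0$, we can solve for $a$. ∎

## 4. Proof of the theorem

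Being a surjective isometry, $f$ satisfies $f(A(x))=A(f(x))$ for every $x\in S(E)$.

### Step 1. Minimal tripotents

*We have $f(M(E))=M(B)$. Moreover, $f(F_e)=F_{f(e)}$ and $f(-e)=-f(e)$ for all $e\in M(E)$.*

Fix $e\in M(E)$ and put $b=-f(-e)$. By (1),
$$G:=f(F_e)=A(-b).$$
Every point of $F_e$ is within distance $1$ of $e$, and at distance $2$ from every point of $F_{-e}=A(e)$. Apply $f$, and note that $-f(e)\in A(f(e))$. We obtain
$$\|y-f(e)\|\le1\quad\text{and}\quad\|y+f(e)\|=2\qquad(y\in G).\tag{5}$$
In particular, $G$ contains no pair $y,-y$.

Apply Lemma 1(b) to $b$. In the second alternative, the tripotent $y=\sum_n(-1)^nw_n$ would satisfy $\|b\pm y\|=2$, as one sees by evaluating $\varphi_{w_n}$ along even and along odd $n$. This would give $\pm y\in G$. Hence $b\in F_u$ for some $u\in M(B)$, and so
$$F_u\subseteq A(-b)=G.$$
Taking $y=u$ in (5) gives $f(e)\in A(-u)=F_u$. By (5) again, $f(e)$ is within distance $1$ of every point of $F_u$. So $f(e)=u$ by (2).

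We have shown that $f(e)\in M(B)$ and $F_{f(e)}\subseteq f(F_e)$. The same statements for $f^{-1}$ yield $f(M(E))=M(B)$ and $f(F_e)=F_{f(e)}$. Finally,
$$F_{f(-e)}=f(F_{-e})=f(A(e))=A(f(e))=F_{-f(e)},$$
so $f(-e)=-f(e)$ by (2).

### Step 2. Diagonal elements

*If $x=\sum_i\lambda_ie_i\in S(E)$ is diagonal, then $f(x)=\sum_i\lambda_if(e_i)$.*

Let $e\in M(E)$, $u=f(e)$ and $\lambda\in\mathbb R$. We first show that for every $x\in S(E)$,
$$x\in\lambda e+E_0(e)\quad\Longrightarrow\quad f(x)\in\lambda u+B_0(u).\tag{6}$$
Write $x=\lambda e+z$ with $z\in E_0(e)$. Then $|\lambda|\le1$ and $\|z\|\le1$ by (J1a). By Step 1, the points $y_\pm=f(\pm e+z)$ lie in $F_{\pm u}$, and $\|y_\pm-f(x)\|=1\mp\lambda$. Thus $\mu=\varphi_u(f(x))$ satisfies
$$|1-\mu|\le1-\lambda,\qquad|1+\mu|\le1+\lambda,$$
which forces $\mu=\lambda$.

Consequently $\varphi_u(y_+-f(x))=1-\lambda=\|y_+-f(x)\|$. By (J1b), $y_+-f(x)\in(1-\lambda)u+B_0(u)$. Since $y_+\in u+B_0(u)$, this proves (6).

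The case $\lambda=0$, applied to $f$ and to $f^{-1}$, shows that $f$ preserves orthogonality of minimal tripotents in both directions. So $f$ maps frames to frames. If $x=\sum_i\lambda_ie_i\in S(E)$ is diagonal, (6) shows that $f(x)-\sum_j\lambda_jf(e_j)$ lies in $B_0(f(e_i))$ for every $i$. It is therefore zero by (3).

### Step 3. The extension

For $e,v\in M(E)$, Step 1 gives $\|f(e)\pm f(v)\|=\|e\pm v\|$. By Lemma 2, the identity
$$\operatorname{Re}\varphi_{f(e)}(f(x))=\operatorname{Re}\varphi_e(x)\qquad(e\in M(E))\tag{7}$$
holds for $x\in M(E)$. By Step 2 and weak\* continuity of the functionals, it holds for all diagonal $x\in S(E)$. By Lemma 1(a) and norm continuity, it holds for all $x\in S(E)$.

Define real-linear maps $U:E\to\ell_\infty(M(E),\mathbb R)$ and $V:B\to\ell_\infty(M(E),\mathbb R)$ by
$$Ux=\big(\operatorname{Re}\varphi_e(x)\big)_{e\in M(E)},\qquad Vy=\big(\operatorname{Re}\varphi_{f(e)}(y)\big)_{e\in M(E)}.$$
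Both are isometries, by Lemma 1(a) and the equality $f(M(E))=M(B)$. Identity (7) says that $V\circ f=U$ on $S(E)$. Since $f$ is onto, $U$ and $V$ have the same range.

Hence $T=V^{-1}U$ is a surjective real-linear isometry extending $f$. It is unique because $S(E)$ spans $E$ over $\mathbb R$. ∎

## Appendix. Lemma 2 without (J4)

This appendix is optional. It derives (4) from Lemma 1, the Jordan identity and the Peirce rules
$$\{E_i,E_j,E_k\}\subseteq E_{i-j+k},\qquad\{E_0,E_2,E\}=\{E_2,E_0,E\}=0,$$
where $E_m=0$ for $m\notin\{0,1,2\}$.

For minimal $e$ these rules give $\{e,y,e\}=\overline{\varphi_e(y)}\,e$. Write $L(x,y)=\{x,y,\cdot\}$. The Jordan identity gives $L(\{e,v,e\},v)=L(e,\{v,e,v\})$, that is, $\overline{\varphi_e(v)}L(e,v)=\varphi_v(e)L(e,v)$. If $L(e,v)=0$, then $e,v$ are orthogonal and both scalars vanish. Hence
$$\varphi_v(e)=\overline{\varphi_e(v)}\qquad(e,v\in M(E)).\tag{8}$$

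Identity (4) is trivial if $v=\pm e$. Otherwise put $x=e+v$, $s=\|x\|>0$ and $\psi=\operatorname{Re}(\varphi_e+\varphi_v)$. By (8), $\psi(w)=\operatorname{Re}\varphi_w(x)$ for every $w\in M(E)$. The second alternative of Lemma 1(b) for $x/s$ would make $\psi$ unbounded on the tripotents $w_1+\dots+w_n$. So $x=sw+z$ with $w\in M(E)$ and $z\in E_0(w)$. Put $t=\|z\|$.

Let $e_k=P_k(w)e$, $v_k=P_k(w)v$, $\alpha=\varphi_w(e)$ and $\beta=\varphi_w(v)$. Then $\alpha+\beta=s$, $v_1=-e_1$ and $z=e_0+v_0$. Applying $P_0(w)$ to $\{e,w,e\}=\alpha e$ and $\{v,w,v\}=\beta v$ gives
$$\alpha e_0=\{e_1,w,e_1\}=\beta v_0.$$
As $\alpha,\beta$ are not both zero, $z$ is a multiple of $e_0$ or of $v_0$, say of $e_0$. For every $y\in E$,
$$\{e_0,y,e_0\}=P_0(w)\{e,P_0(w)y,e\}\in\mathbb Ce_0.$$
Thus $\{z,E,z\}\subseteq\mathbb Cz$. By (J2), either $z=0$ or $w'=z/t$ is a tripotent, which is then minimal and orthogonal to $w$. We have $\psi(w)=s$, and $\psi(w')=t$ if $z\neq0$. In either case,
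$$\psi(x)=s^2+t^2,\qquad\psi(\{x,x,x\})=s^4+t^4.$$

On the other hand, expanding $x=e+v$ and using (8) gives
$$\psi(x)=2+2a,\qquad\psi(\{x,x,x\})=2+8a+c(e,v)+c(v,e).$$
Here $a=\operatorname{Re}\varphi_e(v)$, and $c(e,v)=\operatorname{Re}\varphi_e(2\{v,v,e\}+\{v,e,v\})$ is even in each argument. Since $p=s^2$,
$$2p(2+2a-p)=2s^2t^2=2+4a^2-c(e,v)-c(v,e).$$
The right side is unchanged when $v$ is replaced by $-v$. This proves (4). ∎
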